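\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Exc}{\operatorname{Exc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Ample models of adjoint foliated structures]{Ample models of algebraically integrable adjoint foliated structures via klt pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ff$ be a canonical algebraically integrable foliation on a projective klt variety $X$. Cascini, Liu, Meng, Svaldi, and Xie showed that, once $tK_{\Ff}+(1-t)K_X$ is big, only finitely many ample models occur as $t$ increases towards $1$. We give a short proof of their theorem in which the minimal model program is run only for ordinary klt pairs. The main point is that, after fixed divisors are removed, all of these adjoint divisors become proportional to log canonical divisors of klt pairs on a single smooth variety.
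\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

All varieties in this paper are defined over $\Cc$.

The canonical divisor of an adjoint foliated structure $(X,\Ff,t)$ is
$$K_t:=tK_{\Ff}+(1-t)K_X.$$
When $\Ff$ is algebraically integrable, $(X,\Ff,t)$ is klt, and $K_t$ is big, $K_t$ has a good minimal model by \cite{Cas+25}. With wall crossing in view, Cascini, Liu, Meng, Svaldi, and Xie described how the resulting ample models depend on $t$. Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.1]{CLMSX25}}]\label{thm: main}
Let $\Ff$ be a canonical algebraically integrable foliation on a projective klt variety $X$, and suppose that $K_\lambda$ is big for some $\lambda\in[0,1]$. Then there are rational numbers $\epsilon<\lambda$ and
$$\max\{\epsilon,0\}=t_1<t_2<\dots<t_n=1$$
for which the following holds. Call the sets $\{t_i\}$ and $(t_i,t_{i+1})$, $1\leq i\leq n-1$, the cells.
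\begin{enumerate}
\item For each cell $\mathcal P$, the divisors $K_t$ with $t\in\mathcal P$ have a common ample model $\psi_{\mathcal P}\colon X\dashrightarrow Z_{\mathcal P}$.
\item If a cell $\mathcal Q$ lies in the boundary of a cell $\mathcal P$, then $\psi_{\mathcal Q}=\mu_{\mathcal P,\mathcal Q}\circ\psi_{\mathcal P}$ for exactly one contraction $\mu_{\mathcal P,\mathcal Q}\colon Z_{\mathcal P}\to Z_{\mathcal Q}$.
\end{enumerate}
\end{thm}

The proof in \cite{CLMSX25} takes place inside the MMP for adjoint foliated structures. It starts from the cone theorem and the qdlt modifications of \cite{Cas+24} and from the good minimal models of \cite{Cas+25}. It then develops models in the sense of Birkar--Shokurov for these structures, and proves that the existence of such a model forces an MMP with scaling to terminate.

None of this is used here. In particular, the existence of the individual ample models is proved rather than quoted. Apart from standard facts on singularities of pairs and on toroidal morphisms, our inputs are \cite{BCHM10}, toroidal reduction \cite{AK00}, and the bound on the length of extremal rays \cite{Kaw91}. We deduce Theorem \ref{thm: main} from a statement in which no foliation appears. Nef models are defined in Definition \ref{defn: models}.

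\begin{thm}\label{thm: pairs}
Let $(W,B)$ be a projective klt $\Qq$-pair and $L$ a $\Qq$-Cartier $\Qq$-divisor on $W$. Suppose that $L$ has a nef model $\phi\colon W\dashrightarrow Y$ such that $(Y,\phi_*B)$ is klt, and that $K_W+B+s_1L$ is big for a rational number $s_1\geq 0$.

Then $K_W+B+sL$ has an ample model $\psi_s$ for every real $s\geq s_1$, and there are rational numbers $s_1<\dots<s_m$ such that, with $s_{m+1}:=\infty$,
\begin{enumerate}
\item $\psi_s$ is independent of $s\in(s_i,s_{i+1})$, and
\item if $s\in(s_i,s_{i+1})$ and $s'$ is a finite endpoint of this interval, then $\psi_{s'}=\mu\circ\psi_s$ for a unique contraction $\mu$.
\end{enumerate}
\end{thm}

The idea is as follows. On a common resolution $V$ of $W$ and $Y$, the pullback of $L$ is $P+N$, where $P$ is nef and $N\geq0$ is exceptional over $Y$. We therefore have to study $K_V+\Gamma+sN+sP$, where $\Gamma$ is the boundary induced by $(W,B)$. The coefficients of $\Gamma+sN$ need not be less than $1$. However, the pair $(Y,\phi_*B)$ induces a second klt boundary $\Lambda$ on $V$, and the excess of $\Gamma+sN$ over $\Lambda$ is a fixed divisor. Removing it leaves
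$$K_V+\min\{\Gamma+sN,\Lambda\}+sP.$$
This boundary is klt for every $s\geq 0$, piecewise affine in $s$, and constant for $s\gg0$. Bounded ranges of $s$ are then covered by \cite{BCHM10}, and a single $P$-trivial MMP handles all large $s$ at once.

That $K_X+sK_{\Ff}$ can be treated as a generalized pair when $K_{\Ff}$ is nef is an idea of \cite{Cas+24,Cas+25}. As explained in \cite[Section 2]{Cas+25}, the obstacle is that making $K_{\Ff}$ nef may contract divisors which should survive on the model of $K_t$. This is overcome there by a continuity argument in $t$, and the same method is used for threefolds in \cite{MV26}. The truncation above replaces that argument and is the new point of this paper. Removing fixed divisors from a boundary is in itself a familiar device in proofs of finite generation \cite{BCHM10,CL12}. Other borrowed ideas are credited where they are used.

We do not reprove the termination theorem \cite[Theorem 1.2]{CLMSX25} or the conditional result for lc structures \cite[Theorem 5.4]{CLMSX25}, since our route to Theorem \ref{thm: main} passes through neither.

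\medskip

\noindent\textit{Structure of the paper.} Section \ref{sec: prelim} fixes notation and states the results that we quote. Section \ref{sec: nef} constructs, from $(X,\Ff)$, data satisfying the hypotheses of Theorem \ref{thm: pairs}. Section \ref{sec: truncation} contains the truncation. Theorems \ref{thm: pairs} and \ref{thm: main} are proved in Section \ref{sec: finiteness}.

\section{Preliminaries}\label{sec: prelim}

Our terminology for pairs and the MMP is that of \cite{KM98,BCHM10}. Varieties are normal and projective, except for open subsets and for fibre products before normalization. Boundaries are effective, and a $\Qq$-pair is a pair whose boundary is a $\Qq$-divisor.

\subsection{Notation}

\begin{nota}
For $\Rr$-divisors $D,D'$ we write $D\wedge D'$ for the coefficientwise minimum, $D^+$ for the positive part of $D$, and $|D|_{\Rr}$ for the set of effective $\Rr$-divisors that are $\Rr$-linearly equivalent to $D$. An effective $\Rr$-divisor $E$ is \emph{fixed in $D$} if $M\geq E$ for all $M\in|D|_{\Rr}$.

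A \emph{contraction} is a morphism $f\colon W\to Z$ with $f_*\mathcal O_W=\mathcal O_Z$. We write $D^h$ for the part of a divisor $D$ on $W$ that is horizontal over $Z$, and $f^{-1}(S)$ for the reduced preimage of a divisor $S$ on a smooth $Z$. If $Z'\to Z$ is dominant, the \emph{main component} of $W\times_ZZ'$ is its unique component dominating $Z'$.
\end{nota}

\begin{defn}\label{defn: models}
Let $D$ be an $\Rr$-Cartier $\Rr$-divisor on $W$. A birational map $\phi\colon W\dashrightarrow Y$ is \emph{$D$-non-positive} if it extracts no divisor, $\phi_*D$ is $\Rr$-Cartier, and
$$a^*D=b^*\phi_*D+N,\qquad N\geq0,$$
on a common resolution $a\colon V\to W$, $b\colon V\to Y$. The divisor $N$ is then $b$-exceptional. If in addition $\phi_*D$ is nef (resp.\ semi-ample), we call $\phi$ a \emph{nef model} (resp.\ \emph{semi-ample model}) of $D$.
\end{defn}

These notions depend on $D$ only up to $\Rr$-linear equivalence and positive scaling. For a map over $Z$, non-positivity is not affected by adding a pullback from $Z$ to $D$. A $(K_W+B)$-non-positive map does not decrease discrepancies, so it preserves the klt and lc properties of $(W,B)$.

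\begin{defn}[Ample models, {\cite[Definition 3.6.5]{BCHM10}}]\label{defn: ample model}
Let $\psi\colon W\dashrightarrow Z$ be a rational map, resolved by a birational morphism $u\colon\widetilde W\to W$ and a morphism $v\colon\widetilde W\to Z$. It is the \emph{ample model} of $D$ if $v$ is a contraction and $u^*D\sim_{\Rr}v^*H+F$, where $H$ is an ample $\Rr$-divisor and $F\geq0$ is fixed in $u^*D$.
\end{defn}

For a birational morphism $u$ we have $|u^*D|_{\Rr}=u^*|D|_{\Rr}$, so the choice of $\widetilde W$ is irrelevant. An ample model is unique up to an isomorphism of the target \cite[Lemma 3.6.6]{BCHM10}. We say that two divisors on birational varieties \emph{have the same ample model} if a rational map is the ample model of one exactly when it is the ample model of the other. This holds for $D$ and $u^*D$.

\subsection{Foliations and toroidal morphisms}

A foliation $\Ff$ on $X$ is \emph{algebraically integrable} if it is induced by a dominant rational map $X\dashrightarrow Z_0$, that is, if $T_{\Ff}\subset T_X$ is the saturated subsheaf which is generically the kernel of the differential. We may always take $\Cc(Z_0)$ to be algebraically closed in $\Cc(X)$. The divisor $K_{\Ff}$ is defined by $\mathcal O_X(-K_{\Ff})\cong\det T_{\Ff}$. The foliation is \emph{canonical} if $K_{\Ff}$ is $\Qq$-Cartier and the exceptional divisor $K_{\Ff_W}-p^*K_{\Ff}$ is effective for every birational morphism $p\colon W\to X$, where $\Ff_W$ is the induced foliation.

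For toroidal pairs and morphisms see \cite[Section 1]{AK00}. A toroidal pair $(W,\Sigma_W)$ is lc and $W\setminus\Sigma_W$ is smooth. Hence $(W,\Theta)$ is klt whenever $\Theta$ is supported on $\Sigma_W$, its coefficients lie in $[0,1)$, and $K_W+\Theta$ is $\Qq$-Cartier. A toroidal morphism $f\colon(W,\Sigma_W)\to(Z,\Sigma_Z)$ is smooth on $W\setminus\Sigma_W$, and $\Sigma_W=\Sigma_W^h+f^{-1}(\Sigma_Z)$.

\begin{thm}[{\cite[Theorem 2.1, Proposition 4.4]{AK00}; cf.\ \cite[Theorem 2.2]{ACSS21}}]\label{thm: AK}
Let $\Ff$ be an algebraically integrable foliation on $X$. There is a birational morphism $p\colon W\to X$ such that $\Ff_W$ is induced by an equidimensional toroidal contraction $f\colon(W,\Sigma_W)\to(Z,\Sigma_Z)$, where $W$ is $\Qq$-factorial, $(Z,\Sigma_Z)$ is log smooth, and $\Sigma_W$ contains the reduced exceptional divisor $\Exc(p)$.
\end{thm}

As $f$ is equidimensional, $K_{\Ff_W}\sim K_W-f^*K_Z-\sum_S(f^*S-f^{-1}(S))$, where $S$ runs over the prime divisors of $Z$ \cite[2.9]{Dru17}. Only the components of $\Sigma_Z$ contribute, so
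\begin{equation}\label{eq: KF}
K_{\Ff_W}\sim K_W+f^{-1}(\Sigma_Z)-f^*(K_Z+\Sigma_Z).
\end{equation}

We also need the standard behaviour of toroidal morphisms under base change.

\begin{lem}\label{lem: base change}
Let $f\colon(W,\Sigma_W)\to(Z,\Sigma_Z)$ be a toroidal contraction, $(Z',\Sigma_{Z'})$ a toroidal pair, and $u\colon Z'\to Z$ a dominant morphism with $u^{-1}(\Sigma_Z)\subset\Sigma_{Z'}$. Let $W'$ be the normalized main component of $W\times_ZZ'$, with projections $u'$ to $W$ and $f'$ to $Z'$. Let $\Sigma_{W'}$ be the union of the preimages of $\Sigma_W$ and $\Sigma_{Z'}$. Then $(W',\Sigma_{W'})$ is toroidal and
$$K_{W'}+\Sigma_{W'}-f'^*(K_{Z'}+\Sigma_{Z'})\sim u'^*\bigl(K_W+\Sigma_W-f^*(K_Z+\Sigma_Z)\bigr).$$
\end{lem}

\begin{proof}
For the log structures given by the boundaries, $f$ is log smooth. Log smoothness and relative log differentials are compatible with fine saturated base change; see \cite[Sections 1 and 3]{Kat89} and \cite[Chapter IV]{Ogu18}. So the fine saturated fibre product is log smooth over $\Cc$. It is therefore normal and toroidal, with dense interior $(W\setminus\Sigma_W)\times_Z(Z'\setminus\Sigma_{Z'})$. This interior is smooth over $Z'$ with irreducible generic fibre, hence irreducible. Since the fine saturated fibre product is finite over $W\times_ZZ'$, it equals $W'$. The formula follows by taking determinants of the relative log differentials.
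\end{proof}

\subsection{Results on pairs}

\begin{thm}[{\cite[Theorem 1.2, Corollaries 1.4.2, 3.9.2, and 1.1.5]{BCHM10}}]\label{thm: BCHM}
Let $V$ be $\Qq$-factorial and let $A$ be an ample $\Qq$-divisor on $V$.
\begin{enumerate}
\item If $(V,\Theta)$ is a klt $\Qq$-pair and $K_V+\Theta$ is big over $Z$, then some $(K_V+\Theta)$-MMP over $Z$ terminates. It yields a $(K_V+\Theta)$-non-positive map $\chi\colon V\dashrightarrow V'$ over $Z$, with $V'$ $\Qq$-factorial and $\chi_*(K_V+\Theta)$ nef over $Z$.
\item If $(V,\Theta)$ is klt, then every nef model of $K_V+A+\Theta$ is a semi-ample model.
\item Let $(V,\Theta)$ and $(V,\Theta')$ be klt $\Qq$-pairs such that $K_V+A+(1-x)\Theta+x\Theta'$ is big for all $x\in[0,1]$. Then $[0,1]$ can be subdivided into finitely many closed intervals with rational endpoints, on each of which these divisors have a common nef model.
\end{enumerate}
\end{thm}

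\begin{thm}[{\cite[Theorem 1]{Kaw91}}]\label{thm: length}
Let $(Y,\Theta)$ be a klt $\Qq$-pair and $R$ a $(K_Y+\Theta)$-negative extremal ray whose contraction has fibres of dimension at most $d$. Then $R$ is spanned by a curve $C$ with $-(K_Y+\Theta)\cdot C\leq2d$.
\end{thm}

\begin{thm}[{\cite[Theorem 18.22]{Kol+92}}]\label{thm: components}
Let $S_1,\dots,S_d$ be distinct prime divisors on a $\Qq$-factorial variety $Y$ such that $(Y,\sum S_i)$ is lc. Then every subvariety contained in $\bigcap S_i$ has codimension at least $d$ in $Y$.
\end{thm}

The reference treats a closed point; the general case follows by cutting with general hyperplanes.

\section{Nef models of algebraically integrable foliations}\label{sec: nef}

The singularities and the integrability of $\Ff$ are used only in the following result.

\begin{thm}\label{thm: nef model}
Under the assumptions of Theorem \ref{thm: main}, there are a birational morphism $p\colon W\to X$, a $\Qq$-factorial klt $\Qq$-pair $(W,B)$, and a $\Qq$-divisor $L$ on $W$ such that:
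\begin{enumerate}
\item $K_W+B-p^*K_X$ and $L-p^*K_{\Ff}$ are effective and $p$-exceptional.
\item $L$ has a nef model $\phi\colon W\dashrightarrow Y$ such that $(Y,\phi_*B)$ is klt.
\end{enumerate}
\end{thm}

Following \cite{ACSS21}, we obtain $\phi$ from an ordinary MMP over the base of a toroidal model, and then pass from relative to absolute nefness. The latter step is known. It follows from the cone theorem for foliations \cite[Theorem 3.9]{ACSS21}, which is what \cite{CLMSX25} invokes; for stable families see \cite{Fuj18} and \cite[Corollary 2.14]{PX17}. A reader who accepts it may skip the next proof. To stay within the theory of pairs, we derive it by combining Viehweg's fibre product trick \cite{Vie83} with Theorem \ref{thm: length}.

\begin{prop}\label{prop: nef}
Let $f\colon(W,\Sigma_W)\to(Z,\Sigma_Z)$ be as in Theorem \ref{thm: AK}, let $B$ be a $\Qq$-divisor supported on $\Sigma_W$ with coefficients in $[0,1)$, and let
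$$L\sim_{\Qq}K_W+B^h+f^{-1}(\Sigma_Z)-f^*(K_Z+\Sigma_Z).$$
Let $\phi\colon W\dashrightarrow Y$ be an $L$-non-positive map over $Z$, with $Y$ $\Qq$-factorial. If $M:=\phi_*L$ is nef over $Z$, then $M$ is nef.
\end{prop}

\begin{proof}
Let $g\colon Y\to Z$ be the induced contraction, $d:=\dim Z$, and $e:=\dim W-d$. We may assume that $d>0$.

\medskip

\noindent\textbf{Step 1.} We show that $g$ is equidimensional (cf.\ \cite[Lemma 2.12, Proposition 2.18]{ACSS21}).

Fix a closed point $z\in Z$. Adding general very ample divisors through $z$ to $\Sigma_Z$, we get a simple normal crossing divisor $\Sigma$ with $d$ components $S_1,\dots,S_d$ through $z$. By Lemma \ref{lem: base change} for the identity map $(Z,\Sigma)\to(Z,\Sigma_Z)$, the pair $(W,B^h+f^{-1}(\Sigma))$ is lc and
$$K_W+B^h+f^{-1}(\Sigma)\sim_{\Qq}L+f^*(K_Z+\Sigma).$$
Hence $(Y,\phi_*B^h+g^{-1}(\Sigma))$ is lc. A component $F$ of $g^{-1}(z)$ lies in a component $S_i'$ of $g^{-1}(S_i)$ for each $i$. Since $f$ is equidimensional and $\phi$ extracts no divisor, $g(S_i')=S_i$. So the $S_i'$ are distinct, and $\dim F\leq e$ by Theorem \ref{thm: components}.

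\medskip

\noindent\textbf{Step 2.} We take fibre powers of $\phi$.

For $k\geq1$, let $f_k\colon W_k\to Z$ and $g_k\colon Y_k\to Z$ be the normalized main components of the $k$-fold fibre powers of $f$ and $g$. Let $\pi_i\colon W_k\to W$ and $\rho_i\colon Y_k\to Y$ be the projections, and put
$$L_k:=\sum_{i=1}^k\pi_i^*L,\qquad M_k:=\sum_{i=1}^k\rho_i^*M.$$
Both $W_k$ and $Y_k$ have dimension $d+ke$, and by Step 1 all fibres of $\pi_i$ and $\rho_i$ have dimension at most $(k-1)e$. So taking preimages under these projections does not lower codimension.

The map $\phi^{-1}$ is an open immersion on an open set $Y^\circ$ whose complement has codimension at least $2$. Let $\phi_k\colon W_k\dashrightarrow Y_k$ be the induced map. Then $\phi_k^{-1}$ is an open immersion on $\bigcap_i\rho_i^{-1}(Y^\circ)$, whose complement again has codimension at least $2$. Thus $\phi_k$ extracts no divisor and $(\phi_k)_*L_k=M_k$. On a sufficiently high common resolution of $W_k$ and $Y_k$, the pullback of $L_k$ minus that of $M_k$ is the sum of $k$ pullbacks of the effective divisor $N$ of Definition \ref{defn: models}. Hence $\phi_k$ is $L_k$-non-positive.

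\medskip

\noindent\textbf{Step 3.} We construct a klt pair on $Y_k$.

Let $\Sigma_k:=\bigcup_i\pi_i^{-1}(\Sigma_W)$. By induction and Lemma \ref{lem: base change} with $Z'=W_{k-1}$, the pair $(W_k,\Sigma_k)$ is toroidal and
\begin{equation}\label{eq: power}
K_{W_k}+\Sigma_k-f_k^*(K_Z+\Sigma_Z)\sim\sum_i\pi_i^*\bigl(K_W+\Sigma_W-f^*(K_Z+\Sigma_Z)\bigr).
\end{equation}
By the codimension estimate of Step 2, each component of $\pi_i^*\Sigma_W^h$ dominates a component of $\Sigma_W^h$, so it is horizontal over $Z$. The generic fibre of $f_k$ is the $k$-th power of that of $f$. Therefore $\sum_i\pi_i^*\Sigma_W^h$ is reduced, and $\Sigma_k=\sum_i\pi_i^*\Sigma_W^h+f_k^{-1}(\Sigma_Z)$. For rational $0<\delta\ll1$, the divisor
$$\Theta_k:=\sum_i\pi_i^*B^h+f_k^{-1}(\Sigma_Z)-\delta f_k^*\Sigma_Z$$
is thus supported on $\Sigma_k$ and has coefficients in $[0,1)$. Subtracting $\sum_i\pi_i^*(\Sigma_W^h-B^h)$ from both sides of \eqref{eq: power}, we get
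$$K_{W_k}+\Theta_k\sim_{\Qq}L_k+f_k^*(K_Z+(1-\delta)\Sigma_Z).$$
In particular $(W_k,\Theta_k)$ is klt. By Step 2, so is $(Y_k,(\phi_k)_*\Theta_k)$, and
$$J:=K_{Y_k}+(\phi_k)_*\Theta_k\sim_{\Qq}M_k+g_k^*(K_Z+(1-\delta)\Sigma_Z)$$
is nef over $Z$.

\medskip

\noindent\textbf{Step 4.} We bound the failure of nefness independently of $k$.

Fix an ample Cartier divisor $H$ on $Z$, and let $R$ be a $J$-negative extremal ray of $Y_k$. No curve in $R$ is contracted by $g_k$. So the fibres of the contraction of $R$ are finite over $Z$ and have dimension at most $d$. By Theorem \ref{thm: length}, $R$ is spanned by a curve $C$ with $J\cdot C\geq-2d$, and we have $g_k^*H\cdot C\geq1$. The cone theorem now shows that $J+2d\,g_k^*H$ is nef.

Letting $\delta\to0$, we find that $M_k+g_k^*A$ is nef, where $A:=K_Z+\Sigma_Z+2dH$. This divisor is pulled back from the main component of the fibre power of $g$, where it is therefore also nef. That component contains the diagonal copy of $Y$. Restricting to the diagonal, we see that $kM+g^*A$ is nef for every $k$. Hence $M$ is nef.
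\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nef model}]
Take $p$ and $f$ from Theorem \ref{thm: AK}, and put
$$B:=c\Exc(p),\qquad L:=K_{\Ff_W}+B^h,$$
where $c\in(0,1)$ is rational and close to $1$. Then $(W,B)$ is klt, and (1) holds because $X$ is klt and $\Ff$ is canonical. For rational $0<\delta\ll1$, the divisor
$$\Theta:=B^h+f^{-1}(\Sigma_Z)-\delta f^*\Sigma_Z$$
satisfies $\Theta\geq B$, and $(W,\Theta)$ is klt. By \eqref{eq: KF}, $K_W+\Theta\sim_{\Qq,Z}L$.

By (1), $\lambda L+(1-\lambda)(K_W+B)$ is big. On the generic fibre of $f$ we have $L\sim_{\Qq}K_W+B$, so $L$ is big over $Z$. Theorem \ref{thm: BCHM}(1) for $(W,\Theta)$ gives an $L$-non-positive map $\phi\colon W\dashrightarrow Y$ over $Z$ such that $(Y,\phi_*\Theta)$ is $\Qq$-factorial klt and $\phi_*L$ is nef over $Z$. Then $(Y,\phi_*B)$ is klt because $B\leq\Theta$, and $\phi_*L$ is nef by Proposition \ref{prop: nef}.
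\end{proof}

\section{Fixed divisors and truncation of the boundary}\label{sec: truncation}

Here we replace all the divisors $K_W+B+sL$ simultaneously by adjoint divisors with klt boundary.

\begin{thm}\label{thm: truncation}
Let $(W,B)$, $L$, $\phi$, and $s_1$ be as in Theorem \ref{thm: pairs}. There are a resolution $V\to W$, a nef $\Qq$-divisor $P$, and effective $\Qq$-divisors $\Gamma,N,\Lambda$ on $V$ such that $(V,\Lambda)$ is klt and the following holds. Put
$$\Delta_s:=(\Gamma+sN)\wedge\Lambda,\qquad D_s:=K_V+\Delta_s+sP.$$
Then $D_s$ and $K_W+B+sL$ have the same ample model for every real $s\geq0$, and $D_{s_1}$ is big.
\end{thm}

The proof needs only the following elementary lemma.

\begin{lem}\label{lem: fixed}
Let $D$ be an $\Rr$-divisor on a $\Qq$-factorial variety $V$.
\begin{enumerate}
\item If $E\geq 0$ is fixed in $D$, then $D$ and $D-E$ have the same ample model. If moreover $D$ and $E$ are $\Qq$-divisors and $D$ is big, then $D-E$ is big.
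\item Let $b\colon V\to Y$ be a birational morphism, and suppose that $D=b^*D_Y+T$, where $D_Y$ is $\Rr$-Cartier and $T$ is $b$-exceptional. Then $T^+$ is fixed in $D$. In particular, if $T\geq0$, then $D$ and $D_Y$ have the same ample model.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u,v,H$ be as in Definition \ref{defn: ample model}, and note that $u^*E$ is fixed in $u^*D$. If $u^*(D-E)\sim_{\Rr}v^*H+F$ with $F$ fixed, then $F+u^*E$ is fixed in $u^*D$. Conversely, suppose that $u^*D\sim_{\Rr}v^*H+F$ with $F$ fixed. Then $v^*H'+F\geq u^*E$ for all $H'\in|H|_{\Rr}$, and a general choice of $H'$ gives $F\geq u^*E$. So $F-u^*E$ is effective and fixed in $u^*(D-E)$. The last assertion holds because $|jD|=|j(D-E)|+jE$ for all sufficiently divisible $j>0$.

(2) If $M\in|D|_{\Rr}$, then $M-T\sim_{\Rr}b^*D_Y$, so $M-T=b^*b_*(M-T)=b^*b_*M\geq0$. Thus $M\geq T$ and $M\geq0$, that is, $M\geq T^+$. The last assertion follows from (1).
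\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: truncation}]
Let $a\colon V\to W$ and $b\colon V\to Y$ be a common log resolution of $(W,B)$ and $(Y,\phi_*B)$. Put $P:=b^*\phi_*L$ and $N:=a^*L-P$. Then $P$ is nef, and $N$ is effective and $b$-exceptional. Write
$$K_V+\Gamma=a^*(K_W+B)+E_W,\qquad K_V+\Lambda=b^*(K_Y+\phi_*B)+E_Y,$$
where $\Gamma,E_W,\Lambda,E_Y\geq 0$ and $\Gamma\wedge E_W=\Lambda\wedge E_Y=0$. Then $E_W$ is $a$-exceptional and $E_Y$ is $b$-exceptional. Since $(Y,\phi_*B)$ is klt, so is $(V,\Lambda)$.

The divisor $D_s':=K_V+\Gamma+sN+sP$ can be written in two ways:
\begin{align}
D_s'&=a^*(K_W+B+sL)+E_W,\label{eq: over W}\\
D_s'&=b^*\phi_*(K_W+B+sL)+T_s,\qquad T_s:=\Gamma+sN-\Lambda+E_Y.\label{eq: over Y}
\end{align}
By \eqref{eq: over W} and Lemma \ref{lem: fixed}(2), $D_s'$ and $K_W+B+sL$ have the same ample model. Moreover, $D_{s_1}'$ is big.

As $\phi$ extracts no divisor, $b_*\Gamma=\phi_*B=b_*\Lambda$, so $T_s$ is $b$-exceptional. By \eqref{eq: over Y} and Lemma \ref{lem: fixed}(2), $T_s^+$ is fixed in $D_s'$. Since
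$$0\leq D_s'-D_s=(\Gamma+sN-\Lambda)^+\leq T_s^+,$$
the divisor $D_s'-D_s$ is also fixed in $D_s'$. Lemma \ref{lem: fixed}(1) completes the proof.
\end{proof}

\begin{rem}
The obstacle mentioned in the introduction is illustrated in \cite[Section 2]{Cas+25} by the contraction of a smooth rational curve $E$ on a smooth surface $W$, with $E^2=-q\leq-3$ and $K_{\Ff}\cdot E=-1$. For this contraction, with $B=0$ and $L=K_{\Ff}$, our formula reads $\Delta_s=\frac1q\min\{s,q-2\}E$. The truncation begins exactly when $K_W+sK_{\Ff}$ becomes negative on $E$.
\end{rem}

\section{Finiteness of ample models}\label{sec: finiteness}

\subsection{Ample models along an interval}

The next observation is standard (cf.\ \cite[Lemma 5.2]{CLMSX25}).

\begin{lem}\label{lem: interval}
Let $I\subset\Rr$ be a closed interval, possibly unbounded. Let $D_s$, $s\in I$, be $\Rr$-Cartier $\Rr$-divisors on $V$ which depend affinely on $s$ and have a common semi-ample model $\chi\colon V\dashrightarrow V'$. Then each $D_s$ has an ample model $\psi_s$. For $s$ in the interior of $I$ and any $s'\in I$, there is a unique contraction $\mu$ with $\psi_{s'}=\mu\circ\psi_s$. It is an isomorphism if $s'$ is also in the interior.
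\end{lem}

\begin{proof}
Let $h_s\colon V'\to Z_s$ be the contraction defined by the semi-ample divisor $\chi_*D_s$. By Lemma \ref{lem: fixed}(2), applied on a common resolution, $\psi_s:=h_s\circ\chi$ is the ample model of $D_s$.

For a curve $C\subset V'$, the function $s\mapsto\chi_*D_s\cdot C$ is affine and non-negative on $I$. If it vanishes at an interior point, then it vanishes identically. So for interior $s$, every curve contracted by $h_s$ is contracted by $h_{s'}$. By the rigidity lemma, $h_{s'}=\mu\circ h_s$ for a morphism $\mu$. It is unique and is a contraction, because $h_s$ and $h_{s'}$ are contractions. If $s'$ is interior, exchanging $s$ and $s'$ gives its inverse.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: pairs}]
By Theorem \ref{thm: truncation}, it suffices to treat the divisors $D_s=K_V+\Delta_s+sP$. From its definition, $\Delta_s$ lies between $0$ and $\Lambda$, is non-decreasing in $s$, and is piecewise affine with finitely many break points, all rational. It equals a fixed $\Qq$-divisor $\Delta$ for $s\gg0$. Choose an integer $r>0$ such that $rP$ is Cartier, and a rational number
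$$\sigma>\max\{s_1,\,2r\dim V\}$$
such that $\Delta_s=\Delta$ for all $s\geq\sigma$.

\medskip

\noindent\textbf{Step 1.} We pass to klt pairs.

Write $D_{s_1}\sim_{\Qq}2A+E$ with $\Qq$-divisors $A$ ample and $E\geq0$. Fix a rational $\eta>0$ such that $(V,\Lambda+\eta(\Lambda+E))$ is klt. For $s\geq s_1$ we have
$$D_s\sim_{\Rr}2A+E+(\Delta_s-\Delta_{s_1})+(s-s_1)P.$$
So $D_s$ is big, and
$$(1+\eta)D_s\sim_{\Rr}K_V+\eta A+\bigl[\Delta_s+\eta(\Delta_s-\Delta_{s_1}+E)\bigr]+\bigl[\eta A+(s+\eta(s-s_1))P\bigr].$$
The first bracket is a klt boundary by the choice of $\eta$, and the second is ample. Replacing the second by a general effective representative, we obtain a klt pair $(V,\Theta_s)$ with
\begin{equation}\label{eq: klt}
(1+\eta)D_s\sim_{\Rr}K_V+\eta A+\Theta_s.
\end{equation}
If $s$ is rational, we take $\Theta_s$ to be a $\Qq$-divisor. By Theorem \ref{thm: BCHM}(2), every nef model of $D_s$ is a semi-ample model.

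\medskip

\noindent\textbf{Step 2.} We treat $[s_1,\sigma]$.

Cut this interval at the break points of $\Delta_s$. On each piece $[s',s'']$, the divisor $D_s$ is affine in $s$. By \eqref{eq: klt}, we may apply Theorem \ref{thm: BCHM}(3) to $\eta A$, $\Theta_{s'}$, and $\Theta_{s''}$. We obtain rational numbers $s_1<\dots<s_m=\sigma$ such that, on each $[s_i,s_{i+1}]$ with $i<m$, the divisors $D_s$ are affine in $s$ and have a common nef model.

\medskip

\noindent\textbf{Step 3.} We treat $[\sigma,\infty)$ by the usual length argument (cf.\ \cite[Lemma 4.4]{BZ16} and \cite[Lemma 4.3]{CLMSX25}).

Choose $A$ general, so that $(V,\eta A+\Theta_\sigma)$ is klt. By \eqref{eq: klt} and Theorem \ref{thm: BCHM}(1), there is a $D_\sigma$-MMP ending with a nef model $\chi\colon V\dashrightarrow V'$ of $D_\sigma$. Let $V^j$ be its $j$-th variety, with $V^0=V$, and let $\Delta^j,P^j$ be the images of $\Delta,P$ on $V^j$. We show by induction that $(V^j,\Delta^j)$ is klt and that $rP^j$ is nef and Cartier. This holds for $j=0$.

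Since $P^j$ is nef, the ray contracted on $V^j$ is $(K_{V^j}+\Delta^j)$-negative. By Theorem \ref{thm: length}, it is spanned by a curve $C$ such that
$$0\leq\sigma P^j\cdot C<-(K_{V^j}+\Delta^j)\cdot C\leq2\dim V.$$
As $rP^j\cdot C$ is an integer and $\sigma>2r\dim V$, we get $P^j\cdot C=0$. By the contraction theorem \cite[Theorem 3.7]{KM98}, $rP^j$ is linearly equivalent to the pullback of a nef Cartier divisor on the base of the contraction. Then $rP^{j+1}$ is linearly equivalent to the pullback of the same divisor. In particular, the step is also a step of a $(K_{V^j}+\Delta^j)$-MMP, and the induction continues.

It follows that $\chi_*P$ is nef, and that $P$ and $\chi_*P$ have the same pullback to a common resolution. Hence $\chi$ is a nef model of $D_s=D_\sigma+(s-\sigma)P$ for every $s\geq\sigma$.

\medskip

By Step 1, the models found in Steps 2 and 3 are semi-ample models. The theorem follows from Lemma \ref{lem: interval}, applied to $[s_1,s_2],\dots,[s_{m-1},s_m]$ and $[s_m,\infty)$, and from the uniqueness of ample models.
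\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Bigness is an open condition, so there is a rational $\epsilon<\lambda$ such that $K_{t_1}$ is big, where $t_1:=\max\{\epsilon,0\}<1$. If $\lambda=0$, any negative rational $\epsilon$ will do. The substitution $s=t/(1-t)$ is an increasing bijection from $[t_1,1)$ to $[s_1,\infty)$, where $s_1:=t_1/(1-t_1)$, and $s$ is rational if and only if $t$ is.

Take $p\colon W\to X$, $B$, and $L$ from Theorem \ref{thm: nef model}. For $t\in[t_1,1)$, the divisor
$$K_W+B+sL-\frac{1}{1-t}\,p^*K_t=(K_W+B-p^*K_X)+s(L-p^*K_{\Ff})$$
is effective and $p$-exceptional. So $K_W+B+s_1L$ is big, and by Lemma \ref{lem: fixed}(2) the divisors $K_t$ and $K_W+B+sL$ have the same ample model. Let $s_1<\dots<s_m$ be given by Theorem \ref{thm: pairs}. Put $n:=m+1$, $t_i:=s_i/(1+s_i)$ for $i\leq m$, and $t_n:=1$. Assertions (1) and (2) are then the corresponding assertions of Theorem \ref{thm: pairs}.
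\end{proof}

\begin{thebibliography}{CLMSX25}

\bibitem[AK00]{AK00} D. Abramovich and K. Karu, \textit{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[ACSS21]{ACSS21} F. Ambro, P. Cascini, V. V. Shokurov, and C. Spicer, \textit{Positivity of the moduli part}, arXiv:2111.00423.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, and J. M\textsuperscript{c}Kernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BZ16]{BZ16} C. Birkar and D.-Q. Zhang, \textit{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{123} (2016), 283--331.

\bibitem[Cas+24]{Cas+24} P. Cascini, J. Han, J. Liu, F. Meng, C. Spicer, R. Svaldi, and L. Xie, \textit{Minimal model program for algebraically integrable adjoint foliated structures}, arXiv:2408.14258.

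\bibitem[Cas+25]{Cas+25} P. Cascini, J. Han, J. Liu, F. Meng, C. Spicer, R. Svaldi, and L. Xie, \textit{On finite generation and boundedness of adjoint foliated structures}, arXiv:2504.10737.

\bibitem[CL12]{CL12} P. Cascini and V. Lazi\'c, \textit{New outlook on the minimal model program, I}, Duke Math. J. \textbf{161} (2012), 2415--2467.

\bibitem[CLMSX25]{CLMSX25} P. Cascini, J. Liu, F. Meng, R. Svaldi, and L. Xie, \textit{Variation of algebraically integrable adjoint foliated structures}, arXiv preprint, October 2025.

\bibitem[Dru17]{Dru17} S. Druel, \textit{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. \textbf{369} (2017), 7765--7787.

\bibitem[Fuj18]{Fuj18} O. Fujino, \textit{Semipositivity theorems for moduli problems}, Ann. of Math. (2) \textbf{187} (2018), 639--665.

\bibitem[Kat89]{Kat89} K. Kato, \textit{Logarithmic structures of Fontaine--Illusie}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989, 191--224.

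\bibitem[Kaw91]{Kaw91} Y. Kawamata, \textit{On the length of an extremal rational curve}, Invent. Math. \textbf{105} (1991), 609--611.

\bibitem[Kol+92]{Kol+92} J. Koll\'ar et al., \textit{Flips and abundance for algebraic threefolds}, Ast\'erisque \textbf{211} (1992).

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[MV26]{MV26} R. Mascharak and S. Vassiliadis, \textit{Minimal model program for co-rank one adjoint foliated structures on threefolds}, arXiv:2612.14736.

\bibitem[Ogu18]{Ogu18} A. Ogus, \textit{Lectures on logarithmic algebraic geometry}, Cambridge Stud. Adv. Math. \textbf{178}, Cambridge Univ. Press, 2018.

\bibitem[PX17]{PX17} Z. Patakfalvi and C. Xu, \textit{Ampleness of the CM line bundle on the moduli space of canonically polarized varieties}, Algebr. Geom. \textbf{4} (2017), 29--39.

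\bibitem[Vie83]{Vie83} E. Viehweg, \textit{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, in: Algebraic varieties and analytic varieties, Adv. Stud. Pure Math. \textbf{1}, North-Holland, 1983, 329--353.

\end{thebibliography}

\end{document}
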